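\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}

\title{A short proof of regularity defect stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an $\mm$-primary monomial ideal in $n$ variables, whose pure power generators have degree at most $d$, with equality for $l\geq 1$ of them. Berlekamp proved that the regularity defect $e_m=\reg I^m-dm$ is constant for $m>\max\{n-1,(n-1)[l(d-1)-1]\}$.

We deduce this from two elementary containments involving the ideals $x_i^{d-1}\mm$. The argument also yields a slightly smaller threshold and a description of the limiting value of $e_m$.
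\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal of $S=k[x_1,\ldots,x_n]$, primary to $\mm=(x_1,\ldots,x_n)$. By \cite{CHT99} and \cite{Kod00} there is an integer $d$, the asymptotic generating degree of $I$, such that the \emph{regularity defect} $e_m=\reg I^m-dm$ takes a constant value $e_\infty$ for large $m$. For ideals generated in one degree, \cite{EH10} interprets $e_\infty$ through the fibres of a morphism, and \cite{EU12} uses the Rees algebra to bound the power at which this value is reached. Chardin \cite{Cha15} extended the latter result to generators of different degrees.

For monomial ideals there is an explicit bound. In this case $d$ is the largest degree of a pure power among the minimal generators. If $l$ of these pure powers have degree $d$, then Berlekamp's theorem \cite[Theorem 3.1]{Ber12} states that
\begin{equation}\label{eq:ber}
e_{m+1}=e_m\quad\text{for all } m>\max\{n-1,\ (n-1)[l(d-1)-1]\}.
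\end{equation}
See \cite{BM19} for further restrictions on the defect of monomial ideals, and \cite{Hoa20} for the corresponding problem for integral closures of powers.

Berlekamp's proof follows a \emph{witness}, that is, a monomial of largest degree outside $I^m$. He reduces it modulo the lattice of pure powers, proves three estimates on the data of this reduction, and gives two lemmas on shifting a witness to higher powers. He then sums the $l$ inequalities that hold when no shift is available, and uses the estimates to eliminate the data of the witness. This gives $e_{m+1}\geq e_m$. The opposite inequality is drawn from his general results on first differences.

In this note we prove \eqref{eq:ber} by comparing $I$ with the ideals $K_i=x_i^{d-1}\mm$, one for each pure minimal generator $x_i^d$. The inequality $e_m\leq e_{m+1}$ is the product of the two containments
$$\mm^{e_{m+1}}K_i^t\subset I^t\quad(0\leq t\leq m)
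\qquad\text{and}\qquad
\mm^{dm}\subset\sum_{i,t}I^{m-t}K_i^t .$$
The first holds for every $m$. The second is where the lower bound on $m$ enters, and it involves neither the defect nor the mixed generators of $I$. It follows from a single degree count, made for the $x_i$ with the largest exponent. Thus no witness has to be chosen, estimated or shifted. The opposite inequality is checked directly in three lines.

Several ingredients come from earlier work. Division by pure powers is Berlekamp's device, and the pigeonhole step in Lemma~\ref{lem:down} is the one in his Lemma 3.5. The ideals $K_i$ appear in the known criterion for $e_\infty=0$: see \cite[Proposition 8.4]{EHU06}, which builds on \cite{HH03}, and \cite[Proposition 4.1]{Ber12}, where the criterion is derived from the stabilization argument. Our contribution is to extend that criterion to every value of $e_\infty$ and, by means of Lemma~\ref{lem:cover}, to make it the proof of stabilization.

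Section~\ref{sec:diff} fixes conventions and, for completeness, derives the bounds of \cite{Ber12} on first differences. Section~\ref{sec:mon} contains the proof of \eqref{eq:ber}, which uses nothing from Section~\ref{sec:diff} except the standard formula \eqref{eq:reg}. It also recovers the refinement \cite[Theorem 3.2]{Ber12}. Section~\ref{sec:ex} gives two examples.

\section{First differences of the defect}
\label{sec:diff}

The field $k$ is arbitrary, and $m$ always denotes a positive integer. For an $\mm$-primary homogeneous ideal $H$ we have
\begin{equation}\label{eq:reg}
\reg H=\min\{r:\mm^r\subset H\}.
\end{equation}
In particular $\reg I^{ms}\leq s\reg I^m$, and letting $s$ grow shows that $e_m\geq0$. The next proposition is a variant of \cite[Theorem 2.1]{Ber12} and \cite[Proposition 1.1]{Cha15}, and we claim no novelty for it.

\begin{prop}\label{prop:diff}
Let $J\subset I$ be $\mm$-primary homogeneous ideals, with $J$ generated in degrees at most $c$. If $\reg I^m+c\geq\reg J$, then $$e_{m+1}-e_m\leq c-d.$$ The hypothesis holds in each of the following cases:
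\begin{enumerate}
\item $d(m+1)\geq\reg J$;
\item $I\subset J+\mm^{\delta}$ and $\delta m+c\geq\reg J$, for some $\delta\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r=\reg I^m$. A form of degree $r+c$ lies in $J$, hence in $\mm^rJ\subset I^{m+1}$. This proves the inequality. Applied to large $m$, it shows that $c\geq d$, so in case (1) we have $r+c\geq dm+d\geq\reg J$. In case (2) we have $\mm^r\subset I^m\subset J+\mm^{\delta m}$, so either $r\geq\delta m$ or $\mm^r\subset J$. Both give $r+c\geq\reg J$.
\end{proof}

The two cases cover the two ranges in which \cite[Theorem 2.7]{Ber12} bounds the first differences. For \cite[Corollary 2.8]{Ber12}, take $J=I$, and then take $J=I_{\leq d}$, the ideal generated by the forms in $I$ of degree at most $d$. The ideal $I_{\leq d}$ is $\mm$-primary of regularity at most $n(d-1)+1$ \cite[Proposition 1.1]{Cha15}, so case (1) gives $e_{m+1}\leq e_m$ for $m\geq n-1$.

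\section{Stabilization for monomial ideals}
\label{sec:mon}

Let $I$ be an $\mm$-primary monomial ideal, and let $x_j^{d_j}$ be the least power of $x_j$ in $I$. Number the variables so that $d=d_1=\cdots=d_l$ and $d_j<d$ for $j>l$, and put
$$N=\sum_{j=2}^n(d_j-1),\qquad K_i=x_i^{d-1}\mm\quad(1\leq i\leq l).$$
By \eqref{eq:reg}, $e_m$ is the least $e$ with $\mm^{dm+e}\subset I^m$. It is nonnegative because $x_1^{dm-1}\notin I^m$.

\begin{thm}\label{thm:main}
If $m>l(N-1)$, then $e_{m+1}=e_m$.
\end{thm}

This contains \eqref{eq:ber}. Indeed $N\leq(n-1)(d-1)-(n-l)$ and $l(n-l+1)\geq n$, so
$$l(N-1)\leq l(n-1)(d-1)-n<(n-1)[l(d-1)-1].$$

The proof rests on the two containments announced above.

\begin{lem}\label{lem:down}
Let $e=e_{m+1}$. Then $\mm^eK_i^t\subset I^t$ for all $i\leq l$ and $0\leq t\leq m+1$.
\end{lem}

\begin{proof}
We use descending induction on $t$. The case $t=m+1$ holds because $K_i\subset\mm^d$. Let $t\leq m$ and let $b\in\mm^eK_i^t$ be a monomial. Then $x_i^db\in\mm^eK_i^{t+1}\subset I^{t+1}$, so $x_i^db$ is a product of $t+1$ monomials of $I$. The exponent of $x_i$ in this product exceeds $(d-1)(t+1)$, so one of the factors is divisible by $x_i^d$. The product of the other $t$ factors divides $b$.
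\end{proof}

\begin{lem}\label{lem:cover}
If $m>l(N-1)$, then every monomial $a$ of degree $dm$ lies in $I^{m-t}K_i^t$ for some $i\leq l$ and $0\leq t\leq m$.
\end{lem}

\begin{proof}
We may assume that, among $x_1,\ldots,x_l$, the variable $x_1$ has the largest exponent in $a$. Divide $a$ by the pure powers $x_2^{d_2},\ldots,x_n^{d_n}$ as often as possible, say $q$ times in all, and call the quotient $b$. If $q\geq m$, take $t=0$. Otherwise take $t=m-q$. Then $\deg b\geq dt$, so it suffices to show that $x_1^{(d-1)t}$ divides $b$.

The exponents of $x_2,\ldots,x_l$ in $a$ add up to at most $(1-1/l)dm$. So at most $(1-1/l)m$ of the $q$ divisors have degree $d$, and the others have degree at most $d-1$. Hence
$$\deg b\ \geq\ dm-(d-1)q-\Bigl(1-\frac1l\Bigr)m\ =\ (d-1)t+\frac ml .$$
The variables $x_2,\ldots,x_n$ contribute at most $N$ to $\deg b$, and $m/l>N-1$. The exponent of $x_1$ in $b$ therefore exceeds $(d-1)t-1$.
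\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $e=e_{m+1}$, the two lemmas give
\begin{equation}\label{eq:product}
\mm^{dm+e}\subset\sum_{i=1}^l\sum_{t=0}^m I^{m-t}\,\mm^eK_i^t\subset I^m,
\end{equation}
so $e_m\leq e_{m+1}$.

Conversely, the hypothesis implies $m\geq N$, so $d(m+1)>\sum_{j=1}^n(d_j-1)$. A monomial of degree $d(m+1)+e_m$ is thus divisible by some $x_j^{d_j}$, and the quotient lies in $\mm^{dm+e_m}\subset I^m$. Hence $e_{m+1}\leq e_m$.
\end{proof}

This completes the proof of \eqref{eq:ber}. The same lemmas identify the limit.

\begin{cor}\label{cor:limit}
The stable defect $e_\infty$ is the least $e\geq0$ such that $\mm^eK_i^t\subset I^t$ for all $i\leq l$ and all $t\geq0$. In particular, $e_\infty=0$ if and only if $K_1,\ldots,K_l\subset I$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:down}, applied to all large $m$, shows that $e_\infty$ has this property. If $e$ has it, then \eqref{eq:product} holds for large $m$, so $e_\infty\leq e$.
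\end{proof}

Berlekamp reaches \eqref{eq:ber} by way of a finer bound that depends on a witness \cite[Theorem 3.2]{Ber12}, and that can be smaller than the bound of Theorem~\ref{thm:main}. We have not needed it, but it too follows from Lemma~\ref{lem:down}. The final summation is a condensed form of his.

\begin{prop}\label{prop:fine}
Let $a=x_1^{a_1}\cdots x_n^{a_n}$ be a monomial of largest degree outside $I^m$. Put $q_j=\lfloor a_j/d_j\rfloor$ and $\mu=m-\sum_jq_j$. If $e_{m+1}<e_m$, then
$$m<(n-1)(d-2)+(\mu-1)(l-1)(d-1).$$
\end{prop}

\begin{proof}
Put $e=e_{m+1}$. Then $\deg a=dm+e_m-1\geq dm+e$, and $\mu\geq1$ because $a\notin I^m$. Fix $i\leq l$ and put $t=q_i+\mu\leq m$. Dividing $a$ by the $m-t$ pure powers in $\prod_{j\neq i}x_j^{d_jq_j}$ leaves a monomial of degree at least $dt+e$ outside $I^t$. By Lemma~\ref{lem:down} it is not divisible by $x_i^{(d-1)t}$, so $a_i\leq(d-1)(q_i+\mu)-1$. For $j>l$ we have $a_j\leq(d-1)q_j+d-2$. Adding these $n$ inequalities gives
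$$dm\leq(d-1)(m-\mu)+l(d-1)\mu-l+(n-l)(d-2),$$
which rearranges to $m\leq(n-1)(d-2)+(\mu-1)(l-1)(d-1)-1$.
\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{Sharpness when $l=1$}
Let $n\geq2$ and $d>d_2,\ldots,d_n\geq1$, and put
$$I=x_1^{d-1}\mm+(x_2^{d_2},\ldots,x_n^{d_n}).$$
The case $d_2=\cdots=d_n=d-1$ is the example of \cite[\S4.3]{Ber12}. By Theorem~\ref{thm:main} and Corollary~\ref{cor:limit}, $e_m=0$ for $m\geq N$. On the other hand, the monomial
$$x_1^{(d-1)m-1}x_2^{d_2-1}\cdots x_n^{d_n-1}$$
lies outside $I^m$, since every generator of $I$ that divides it is a multiple of $x_1^{d-1}$. Hence $e_m\geq N-m>0$ for $m<N$. So for $l=1$ the threshold in Theorem~\ref{thm:main} is best possible for every choice of the degrees $d_j$.

\subsection{Higher powers are needed in Corollary~\ref{cor:limit}}
For $e=0$ it is enough to test $t=1$, but this fails for $e>0$. Take the ideal
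$$I=(x_1^4,x_2^4,x_3^4)+\mm^5\subset k[x_1,x_2,x_3]$$
from \cite{EU12}, for which $\mm K_i\subset I$ for all $i$. The monomial $x_1^{15}x_2^3x_3^3$, of degree $21$, lies in $\mm K_1^5$. A product of five generators of $I$ dividing it could include at most three of degree $4$, and would therefore have degree at least $22$. Thus $\mm K_1^5\not\subset I^5$, and $e_\infty\geq2$.

\begin{thebibliography}{EHU06}

\bibitem[Ber12]{Ber12}
D. Berlekamp, \emph{Regularity defect stabilization of powers of an ideal}, Math. Res. Lett. \textbf{19} (2012), 109--119. Numbering as in arXiv:1105.2260.

\bibitem[BM19]{BM19}
K. Borna and A. Mohajer, \emph{On the regularity and defect sequence of monomial and binomial ideals}, Czechoslovak Math. J. \textbf{69} (2019), 653--664.

\bibitem[Cha15]{Cha15}
M. Chardin, \emph{Regularity stabilization for the powers of graded $\mathfrak M$-primary ideals}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3343--3349. Numbering as in arXiv:1310.4727.

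\bibitem[CHT99]{CHT99}
S. D. Cutkosky, J. Herzog and N. V. Trung, \emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. \textbf{118} (1999), 243--261.

\bibitem[EH10]{EH10}
D. Eisenbud and J. Harris, \emph{Powers of ideals and fibers of morphisms}, Math. Res. Lett. \textbf{17} (2010), 267--273.

\bibitem[EHU06]{EHU06}
D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. \textbf{128} (2006), 573--605. Numbering as in arXiv:math/0405373.

\bibitem[EU12]{EU12}
D. Eisenbud and B. Ulrich, \emph{Notes on regularity stabilization}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1221--1232; arXiv:1012.0951.

\bibitem[HH03]{HH03}
J. Herzog and T. Hibi, \emph{Castelnuovo--Mumford regularity of simplicial semigroup rings with isolated singularity}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2641--2647.

\bibitem[Hoa20]{Hoa20}
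L. T. Hoa, \emph{Asymptotic behavior of Integer Programming and the stability of the Castelnuovo--Mumford regularity}, arXiv:2011.01067.

\bibitem[Kod00]{Kod00}
V. Kodiyalam, \emph{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. \textbf{128} (2000), 407--411.

\end{thebibliography}

\end{document}
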